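\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TB}{Tutte--Berge formula}

\title{A short proof that the Ramsey number of the fan $F_n$ is at most $5n+2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fan $F_n$ consists of $n$ triangles sharing one vertex. Dvo\v{r}\'ak and Metrebian proved that $R(F_n)\le 31n/6+15$ for every $n\ge1$. We give a two-page proof of the stronger bound $R(F_n)\le 5n+2$, also for every $n\ge 1$. The only result we quote is the Tutte--Berge formula.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{fan} $F_n$ consists of a matching with $n$ edges and one further vertex, the \emph{centre}, joined to all $2n$ vertices of the matching. The Ramsey number $R(F_n)$ is the least $N$ such that every red--blue colouring of the edges of $K_N$ contains a monochromatic $F_n$.

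\subsection*{Previous results}
Li and Rousseau \cite{LR} proved $4n+1\le R(F_n)\le 8n-2$. The upper bound was lowered to $6n$ by Lin and Li \cite{LL}, and to $11n/2+6$ by Chen, Yu and Zhao \cite{CYZ}, who suggested that $R(F_n)\le 5n$. Dvo\v{r}\'ak and Metrebian \cite{DM} then proved that
\begin{equation}\label{eq:DM}
R(F_n)\le \tfrac{31}{6}n+15\qquad\text{for every } n\ge1 .
\end{equation}

Two recent papers improve on this for large $n$. DeBiasio and Wimbish \cite{DW} proved that $(3+\sqrt3)n-8<R(F_n)\le(5+\varepsilon)n$ for $n\ge 384/\varepsilon^2$. Their upper bound amounts to $5n+\sqrt{384n}$, which is weaker than \eqref{eq:DM} for $n\le 13\,000$. Mi and Wang \cite{MW} proved the asymptotically sharp result $R(F_n)=(3+\sqrt3+o(1))n$, by a limiting argument with no explicit error term.

\subsection*{What is new}
We give a much shorter proof of \eqref{eq:DM}, which yields a better bound.

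\begin{theorem}\label{thm:main}
For every $n\ge1$ we have $R(F_n)\le 5n+2$. In particular, \eqref{eq:DM} holds.
\end{theorem}

This improves the upper bounds of \cite{DM} and \cite{DW} for every $n$. For large $n$ it is weaker than the result of \cite{MW}.

The proof consists of one lemma, applied once in each of two cases, and it uses no earlier Ramsey-theoretic result. For comparison, the proof in \cite{DM} has five cases and twelve claims, and relies on a theorem of \cite{LL} and a clique lemma adapted from \cite{CYZ}. The proof in \cite{DW} uses the same theorem of \cite{LL} and a three-part fan extension lemma, and analyses the edges between the Gallai--Edmonds decompositions of the two neighbourhoods of a vertex. The sharp result of \cite{MW} needs a long sequence of structural and covering estimates.

We use several ideas from these papers. Tutte's theorem is applied inside a monochromatic neighbourhood in \cite{CYZ}, and the resulting complete multipartite graph is central to \cite{DW}. The greedy choice of disjoint cliques in Lemma~\ref{lem} originates in \cite{CYZ}, and was combined with control of the largest monochromatic degree in \cite{DM}. A version of Lemma~\ref{lem} with errors of order $\sqrt n$ appears in \cite[Lemmas 2.3 and 4.1]{MW}, and that paper also decomposes the large components a second time, in a spirit similar to our Case~2. Here we need no division of components into small and large. We set aside one largest component and stop the greedy process at a prescribed threshold. In both cases, the fan is then obtained just by pairing up vertices inside disjoint cliques.

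\section{The proof}

We use the following classical theorem \cite{Berge,Tutte}. Components are identified with their vertex sets.

\begin{TB}
Every graph $H$ has a set $X$ of vertices such that a maximum matching of $H$ has exactly $|X|+\sum_D\lfloor |D|/2\rfloor$ edges, where $D$ runs over the components of $H-X$.
\end{TB}

Suppose for a contradiction that the edges of $K_{5n+2}$ are coloured red and blue with no monochromatic $F_n$. For a colour $c\in\{R,B\}$, let $N_c(v)$ and $d_c(v)$ be the neighbourhood and degree of $v$ in colour $c$. Write the largest of all these degrees as $2n+k$. Since $d_R(v)+d_B(v)=5n+1$, we have
\begin{equation}\label{eq:deg}
2k>n,\qquad\text{and}\qquad d_c(v)>3n-k\quad\text{for all $v$ and $c$}.
\end{equation}

\subsection*{The parts of a neighbourhood}
For each vertex $v$ and colour $c$, the set $N_c(v)$ contains no matching of $n$ edges of colour $c$. By the Tutte--Berge formula we can therefore fix a set $X=X_c(v)\subseteq N_c(v)$ such that
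\begin{equation}\label{eq:TB}
2|X|+\sum_D(|D|-1)\le 2n-2,
\end{equation}
where $D$ runs over the components of the colour-$c$ graph on $N_c(v)\setminus X$. We call these components the \emph{red parts} or the \emph{blue parts} of $v$, according to $c$. For fixed $v$ and $c$ they have three properties.

\begin{enumerate}
\item[(P1)] All edges between distinct parts have the colour opposite to $c$. Hence a subset of $N_c(v)\setminus X$ that meets at least two parts is connected in the opposite colour.
\item[(P2)] We have $|X|\le n-1$. If $L$ is a largest part, then $|X|+|D|\le n$ for every part $D\ne L$.
\item[(P3)] Every set $U\subseteq N_c(v)$ meets at least $|U|+|X|-2n+2$ parts.
\end{enumerate}

Property (P1) holds by definition, and (P2) is immediate from \eqref{eq:TB}. For (P3), if $U$ meets $r$ parts, then \eqref{eq:TB} gives
\[
|U|\le |X|+r+\sum_D(|D|-1)\le r+2n-2-|X|.
\]

\subsection*{Many parts give many disjoint cliques}

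\begin{lemma}\label{lem}
Suppose that a vertex $u$ has at least $n+2$ blue parts, and let $L$ be a largest one. Let $J$ be a set of vertices taken from distinct blue parts of $u$ other than $L$, let $1\le s\le |J|$, and put
\[
b=2n-d_B(u)+\min\{n,\ |X_B(u)|+|L|\}.
\]
Then there are vertex sets $C_1,\dots,C_t$ and pairwise disjoint blue cliques $S_1,\dots,S_t$ such that $s\le\sum_i|C_i|<s+b$ and, for every $i$,
\begin{enumerate}
\item[(i)] $|C_i|\le b$ and $|S_i|>|C_i|+n-k$;
\item[(ii)] $S_i\subseteq N_R(w_i)$ for some $w_i\in J$, and $S_i\subseteq N_B(z)$ for every $z\in(J\cup L)\setminus C_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first define sets $C(w)$ and $S(w)$ for each $w\in J$. Let $D$ be the blue part of $u$ containing $w$, and let $U$ be the union of the other blue parts of $u$. By (P1), $U\subseteq N_R(w)$. The set $U$ consists of at least $n+1$ parts and $|X_R(w)|\le n-1$, so $U\setminus X_R(w)$ meets at least two of them. By (P1) it is connected in red, so it lies in a single red part of $w$. Let $S(w)$ consist of one vertex from each of the \emph{other} red parts of $w$, and let $C(w)=X_R(w)\cup\{w\}$.

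By (P1), $S(w)$ is a blue clique in $N_R(w)$, and it is joined in blue to all of $U\setminus X_R(w)$, which contains $(J\cup L)\setminus C(w)$. Now apply (P3) twice to the red parts of $w$. The set $N_R(w)$ meets $|S(w)|+1$ of them, so by \eqref{eq:deg},
\[
|S(w)|\ge |C(w)|+d_R(w)-2n>|C(w)|+n-k .
\]
The set $U$ meets only one of them, so
\[
|C(w)|\le 2n-|U|=2n-d_B(u)+|X_B(u)|+|D|\le b,
\]
where the last step uses (P2) and $|D|\le|L|$.

Choose $w_1,w_2,\ldots\in J$ in turn with $w_i\notin C_1\cup\dots\cup C_{i-1}$, where $C_i=C(w_i)$ and $S_i=S(w_i)$. Stop as soon as $\sum_i|C_i|\ge s$. Until then the next choice is possible because $s\le|J|$, and the process ends because each $C_i$ is non-empty. The final sum is less than $s+b$. For $h<i$ we have $S_h\subseteq N_B(w_i)$ and $S_i\subseteq N_R(w_i)$, so the cliques are pairwise disjoint.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
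Choose $v$ and $c$ with $d_c(v)=2n+k$. Let $x=|X_c(v)|$, and let $q$ be the number of parts of $v$ in colour $c$. Applying (P3) to $N_c(v)$ gives
\begin{equation}\label{eq:q}
q\ge k+x+2\ge3 .
\end{equation}

\medskip
\noindent\textbf{Case 1: $q\ge n+2$.}
By symmetry we may assume that $c$ is blue. Apply Lemma~\ref{lem} with $u=v$ and $s=n$, where $J$ has one vertex from every blue part of $v$ other than $L$. Here $b=\min\{n,\,x+|L|\}-k$. By \eqref{eq:deg} and \eqref{eq:q},
\[
\sum_i|C_i|<n-k+x+|L|<k+x+|L|<q-1+|L|=|J\cup L| .
\]
So some $z\in J\cup L$ lies in no $C_i$, and by (ii) all the cliques $S_i$ lie in $N_B(z)$. Since $|C_i|\le b\le n-k$, (i) gives $|S_i|>2|C_i|$. These disjoint cliques therefore contain a blue matching with $\sum_i|C_i|\ge n$ edges. This gives a blue $F_n$ with centre $z$, a contradiction.

\medskip
\noindent\textbf{Case 2: $q\le n+1$.}
This time we may assume that $c$ is red. We show that a vertex in a smallest red part $D$ of $v$ has many blue parts, and apply the lemma to that vertex.

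Put $j=k-x$, so that the red parts of $v$ have $2n+j$ vertices in total. By \eqref{eq:q} and \eqref{eq:deg},
\begin{equation}\label{eq:j}
q+j\ge 2k+2\ge n+3 .
\end{equation}
Hence $j\ge2$, and
\[
(j+1)q=2q+(j-1)q\ge 2(n+3-j)+3(j-1)>2n+j .
\]
It follows that $|D|\le j$.

Fix $u\in D$, and let $U\subseteq N_B(u)$ be the union of the red parts of $v$ other than $D$. Then $|U|=2n+j-|D|$. By (P3), the number $r$ of blue parts of $u$ that meet $U$ satisfies
\begin{equation}\label{eq:r}
r\ge j-|D|+|X_B(u)|+2\ge 2 .
\end{equation}
By (P1), $U\setminus X_B(u)$ is connected in red, so it lies in a single red part $Z$ of $v$. Thus $X_B(u)$ contains all the $q-2\ge 1$ red parts of $v$ other than $D$ and $Z$, and so $|X_B(u)|\ge(q-2)|D|\ge |D|+q-3$. Substituting this in \eqref{eq:r} and using \eqref{eq:j}, we get
\[
r\ge q+j-1\ge 2k+1\ge n+2 .
\]

All these $r$ blue parts of $u$ meet $Z$. We can therefore apply Lemma~\ref{lem} to $u$ with a set $J\subseteq Z$ of size $2k$ and with $s=k$. By \eqref{eq:deg}, $b\le 3n-d_B(u)<k$. Hence $t\ge2$ and $\sum_i|C_i|<2k=|J|$. Choose $z\in J$ lying in no $C_i$.

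Let $S_0$ consist of one vertex from each red part of $v$ other than $Z$. This is a blue clique with $q-1>k$ vertices. It is joined in blue to all of $Z$, and so to all of $J$. By (ii), the blue cliques $S_0,S_1,\dots,S_t$ are therefore pairwise disjoint and all lie in $N_B(z)$. Pairing up vertices inside each clique gives a blue matching which, by (i), covers at least
\[
\sum_{i=0}^{t}(|S_i|-1)\ \ge\ k+\sum_{i=1}^t|C_i|+t(n-k)\ \ge\ 2k+2(n-k)\ =\ 2n
\]
vertices. Here we used $t\ge2$ and $k\le q-2<n$. So $z$ is the centre of a blue $F_n$. This contradiction completes the proof. \qed

\end{document}
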